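\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{C-axis Resistivity Maximum and Lorenz Ratio in Bilayer and Multilayer Cuprates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the plane-chain bilayer model of $c$-axis transport to all orders in the interlayer hopping $t_\perp$, for arbitrary in-plane bands and for scattering rates $\Gamma_1,\Gamma_2$ which may depend on momentum and energy. For weak hopping and Fermi surfaces that do not cross, the conductivity is the sum of one term linear and one term inverse in the scattering rate. With constant rates the resistivity peaks at $\sqrt{\Gamma_1\Gamma_2}=t_\perp$, whatever the bands. We extend the two-term law, including the vertex corrections of inelastic scattering, to a cell with any number of layers. The Wiedemann-Franz law is replaced by a linear relation between the Lorenz ratio and the slope of the resistivity. For a marginal Fermi liquid it reads $L/L_0=1.107-0.393\,d\ln\rho_c/d\ln T$, with no adjustable parameter. Exact optical conductivities and a corrected frequency sum rule are also obtained.
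\end{abstract}

\maketitle

\section{Introduction}

Wu, Atkinson and Carbotte \cite{WAC}, building on Ref.~\cite{AC}, studied the normal state of a stack of alternating CuO$_2$ planes and CuO chains joined by a hopping $t_\perp$. They split the $c$-axis conductivity into an intraband term of order $t_\perp^4/\Gamma$ and an interband term of order $t_\perp^2\Gamma$, where $\Gamma$ is the scattering rate. For small $t_\perp$, as estimated for underdoped YBCO \cite{ZCP}, the second term gives an optical pseudogap and a resistivity $\rho_c$ that rises on cooling. They also obtained the Wiedemann-Franz law and a frequency sum rule. Their analytic results assume parabolic bands, a constant band splitting in the intraband vertex, two layers per cell, and a single rate with no energy dependence. A companion paper with a flat second band placed the return to metallic behavior at $\Gamma\sim t_\perp$ \cite{AWC}.

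The interband term has since been identified with the quantum metric \cite{M}. Mitscherling and Holder \cite{MH} gave its multiband form and derived a conductivity minimum and a bound on the resistivity of flat bands. To our knowledge theirs is the most general treatment of this mechanism. It again uses one rate, independent of band, momentum and energy, and it omits vertex corrections. Other routes to a nonmetallic $\rho_c$ rely on resonant states between the layers \cite{GM} or on random stacking \cite{MYSO}.

Both restrictions matter. An inelastic rate varies by a factor of order one over the thermal window. Also, YBCO has three layers per cell, and for such a cell the Kubo bubble remains finite even when the bilayers are disconnected. Vertex corrections have been studied for the infrared response of bilayers \cite{CBM} and for Falicov-Kimball multilayers \cite{HF}, but we know of no treatment of the resistivity maximum that includes them.

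In this paper we remove these restrictions. The main results are the exact bilayer formula (\ref{exact}), the two-term law for two layers (\ref{law}) and for any number of layers (\ref{general}), and the relation (\ref{lorenz}) between heat and charge transport.

In Sec.~II, we write the DC response of a periodic stack with its vertex corrections. In Sec.~III, the bilayer is solved and the resistivity maximum located. In Sec.~IV, we turn to the thermal conductivity. In Sec.~V, the optical conductivity and its sum rule are found in closed form. In Sec.~VI, we treat an arbitrary cell, with YBCO as an example. Sec.~VII contains our conclusions.

\section{Formalism}

Layers are labelled by an integer $l$. The stack repeats after $N$ layers, the cell height is $d$, and neighboring layers are joined by real hoppings which conserve the in-plane momentum ${\bf k}$. We set $k_B=1$ and write $\int_{\bf k}=\int d^2k/(2\pi)^2$.

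We assume that scattering acts within the layers. The self-energy is diagonal in $l$, and $\Sigma_l$ is a functional of the Green's function of layer $l$ alone. It conserves the charge and energy of that layer, including the energy of any bosons confined to it. Self-consistent Born, Migdal and dynamical mean-field theories are of this kind.

At energy $x$, the inverse retarded Green's function has diagonal elements
\begin{equation}
z_l=-\eta_l+i\Gamma_l,\qquad
\eta_l=\xi_l({\bf k})+{\rm Re}\,\Sigma_l-x,\qquad
\Gamma_l=-{\rm Im}\,\Sigma_l>0 .
\end{equation}
With $\hat\Gamma={\rm diag}(\Gamma_l)$, the spectral matrix is $A=i(G-G^\dagger)=2G\hat\Gamma G^\dagger=2G^\dagger\hat\Gamma G$. We define
\begin{equation}
{\cal T}_{ll'}=4\Gamma_l\Gamma_{l'}|G_{ll'}|^2={\cal T}_{l'l},\qquad
w_l=\sum_{l'}{\cal T}_{ll'}=2\Gamma_lA_{ll}.
\end{equation}

We use the Keldysh form of B\"uttiker's method \cite{Buttiker,Datta}. Write $G^<_{ll}=iA_{ll}f_l$ and $\Sigma^<_l=2i\Gamma_lF_l$. The equation $G^<=G\Sigma^<G^\dagger$ gives $w_lf_l=\sum_{l'}{\cal T}_{ll'}F_{l'}$. The fluxes of particles ($p=0$) and heat ($p=1$) between layers $l$ and $l+1$ are, for both spins,
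\begin{equation}
J_p=\frac{1}{\pi\hbar}\int dx\,x^p\int_{\bf k}
\sum_{l'\le l<l''}{\cal T}_{l'l''}(F_{l'}-F_{l''}).
\label{flux}
\end{equation}

Let $f$ be the Fermi function, and put $f_l=f-f'\phi_l$ and $F_l=f-f'\psi_l$. To first order,
\begin{equation}
\phi=M\psi,\qquad M_{ll'}={\cal T}_{ll'}/w_l,\qquad \psi_l={\cal C}_l\phi_l ,
\label{linear}
\end{equation}
where ${\cal C}_l$ is the linearized scattering functional. Changes in the retarded functions do not enter, because $f_l=F_l=f$ is a solution for any spectral function. The same holds at any chemical potential and temperature, so ${\cal C}_l1=1$ and ${\cal C}_lx=x$.

A uniform gradient of the electrochemical potential ($q=0$) or of the temperature ($q=1$) corresponds to $\psi_{l+N}=\psi_l+x^q$. Choose any numbers $Z_l$ with $Z_{l+N}=Z_l+1$, and write $\psi_l=Z_lx^q+\chi_l$ with $\chi$ periodic. Then (\ref{linear}) becomes
\begin{equation}
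\chi={\cal C}(M\chi-rx^q),\qquad
r_l=w_l^{-1}\sum_{l'}{\cal T}_{ll'}(Z_l-Z_{l'}).
\label{chi}
\end{equation}
The fluxes (\ref{flux}) are the same on every bond. Averaging them over one cell with weights $Z_{l+1}-Z_l$ gives
\begin{equation}
\sigma_c=\frac{e^2d}{\pi\hbar}{\cal L}_{00},\qquad
K_c=\frac{d}{\pi\hbar T}\left({\cal L}_{11}-\frac{{\cal L}_{01}{\cal L}_{10}}{{\cal L}_{00}}\right)
\end{equation}
for the electrical and thermal conductivities, with
\begin{equation}
{\cal L}_{pq}=\overline{x^{p+q}\Phi}+(rx^p,\chi),\qquad
\Phi(x)=\frac12\sum_{l\in{\rm cell}}\sum_{l'}\int_{\bf k}{\cal T}_{ll'}(Z_l-Z_{l'})^2 .
\label{L}
\end{equation}
Here $\overline X=\int dx\,(-f')X$ and $(X,Y)=\sum_{l\in{\rm cell}}\int_{\bf k}\overline{w_lX_lY_l}$.

Let $v=i[Z,G^{-1}]$. Since $[Z,G]=iGvG$, we have
\begin{equation}
\Phi=2\int_{\bf k}{\rm Tr}\,\hat\Gamma[Z,G]\hat\Gamma[Z,G]^\dagger
=\frac12\int_{\bf k}{\rm Tr}\,AvAv ,
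\label{bubble}
\end{equation}
with the trace taken per cell. Thus the first term of ${\cal L}_{pq}$ is the Kubo bubble for layers placed at heights $Z_ld$, and the second is the vertex correction. Their sum does not depend on the choice of $Z_l$.

\section{Conductivity and DC Resistivity}

In the model of Ref.~\cite{WAC}, layers of types 1 and 2 alternate and every hopping equals $t_\perp$. Each layer is then a mirror plane. The choice $Z_l=l/2$ gives $r=0$, so the vertex correction vanishes for both charge and heat, as in Khurana's parity argument \cite{Khurana}.

Put $\theta=k_zd/2$, $\tau=-2t_\perp\cos\theta$ and $D=z_1z_2-\tau^2$. In the Bloch representation $G_{12}=\tau/D$ and $v=t_\perp\sin\theta\,\hat\sigma$, where $\hat\sigma$ is the first Pauli matrix. We have ${\rm Tr}\,A\hat\sigma A\hat\sigma=2\det A+4A_{12}^2$ and $\det A=4\Gamma_1\Gamma_2/|D|^2$. Hence
\begin{equation}
\Phi=4t_\perp^2\int_{\bf k}\left\langle\sin^2\theta
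\left[\frac{\Gamma_1\Gamma_2}{|D|^2}+\frac{2\tau^2({\rm Im}\,D)^2}{|D|^4}\right]\right\rangle ,
\label{two}
\end{equation}
where $\langle\cdots\rangle$ is the average over $\theta$.

This average is elementary. The product $z_1z_2$ is never real and positive, so we can define $s=(1-4t_\perp^2/z_1z_2)^{1/2}$ with ${\rm Re}\,s>0$. Then
\begin{equation}
\left\langle\frac{\sin^2\theta}{D}\right\rangle=\frac{1-s}{4t_\perp^2},\qquad
\left\langle\frac{\tau^2\sin^2\theta}{D}\right\rangle=\frac1{1+s}-\frac12 .
\label{avg}
\end{equation}
We use $|D|^{-2}=-{\rm Im}\,D^{-1}/{\rm Im}(z_1z_2)$ and $2({\rm Im}\,D)^2/|D|^4=|D|^{-2}-{\rm Re}\,D^{-2}$, and obtain the average containing $D^{-2}$ by differentiating (\ref{avg}) with respect to $z_1z_2$. The result is
\begin{equation}
\Phi=\int_{\bf k}\frac1{{\rm Re}\,s}\left[
\frac{2t_\perp^2\Gamma_1\Gamma_2}{|z_1z_2|^2}
+\frac{({\rm Im}\,s)^2}{2}\left(1+\frac1{|s|^2}\right)\right].
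\label{exact}
\end{equation}
This is exact for any $t_\perp$, any bands and any $\Sigma_{1,2}({\bf k},x)$.

We now take weak hopping and weak scattering at fixed smooth bands. Suppose that the Fermi surfaces $\eta_1=0$ and $\eta_2=0$ do not meet and contain no Van Hove point. Let $\Delta$ be the smallest band splitting on them. We assume that each $\Gamma_i$ is a smooth function of ${\bf k}$, bounded above and below by fixed multiples of a common scale $\Gamma(x)$.

Let $\epsilon\ll1$ bound $t_\perp/\Delta$, $\Gamma/\Delta$, and the shift of $\eta_i/\Delta$ from its value at $x=T=0$. Here and below, $x$ lies in the thermal window, outside which $f'$ is exponentially small. No relation between $\Gamma$ and $t_\perp$ is assumed.

Draw a strip of fixed width around each Fermi surface. Outside the strips $|D|$ is bounded below, and the bracket in (\ref{two}) is $O(\Gamma^2)$. In the strip around $\eta_1=0$, write $D=z_2(-\tilde\eta+i\tilde\Gamma)$ with
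\begin{equation}
\tilde\eta=\eta_1-\frac{\tau^2\eta_2}{|z_2|^2},\qquad
\tilde\Gamma=\Gamma_1+\frac{\tau^2\Gamma_2}{|z_2|^2}=\Gamma_1[1+O(\epsilon^2)] .
\end{equation}
The bracket becomes
\begin{equation}
\frac{\Gamma_1\Gamma_2}{|z_2|^2(\tilde\eta^2+\tilde\Gamma^2)}
+\frac{2\tau^2(\eta_2\tilde\Gamma+\Gamma_2\tilde\eta)^2}{|z_2|^4(\tilde\eta^2+\tilde\Gamma^2)^2}.
\end{equation}
Take $\tilde\eta$ as the coordinate across the strip. Dropping $\Gamma_2\tilde\eta$, and evaluating all smooth factors on the Fermi surface, changes each term by a relative amount $O(\epsilon+|\tilde\eta|/\Delta)$. After integration this is $O(\epsilon\ln\epsilon^{-1})$. The two terms then integrate to $\pi\Gamma_2/\eta_2^2$ and $\pi\tau^2/\Gamma_1\eta_2^2$.

The other strip is treated in the same way. With $\langle\sin^2\theta\rangle=1/2$ and $\langle\tau^2\sin^2\theta\rangle=t_\perp^2/2$, we find
\begin{equation}
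\Phi=2\pi t_\perp^2\int_{\bf k}
\left[\frac{\Gamma_2\,\delta(\eta_1)}{\eta_2^2}+\frac{\Gamma_1\,\delta(\eta_2)}{\eta_1^2}\right]
\left(1+\frac{t_\perp^2}{\Gamma_1\Gamma_2}\right)
\label{law}
\end{equation}
with relative error $O(\epsilon\ln\epsilon^{-1})$, uniformly in $\Gamma/t_\perp$.

For rates independent of ${\bf k}$, the bands enter only through $W_1=\int_{\bf k}\delta(\eta_1)/\eta_2^2$ and $W_2=\int_{\bf k}\delta(\eta_2)/\eta_1^2$:
\begin{equation}
\sigma_c=\frac{2e^2t_\perp^2d}{\hbar}\,
\overline{(W_1\Gamma_2+W_2\Gamma_1)\left(1+\frac{t_\perp^2}{\Gamma_1\Gamma_2}\right)} .
\label{sigma}
\end{equation}
If the rates are also independent of energy and keep a fixed ratio, then
\begin{equation}
\frac{\rho_c}{\rho_c^{\rm max}}=\frac{2t_\perp\sqrt{\Gamma_1\Gamma_2}}{t_\perp^2+\Gamma_1\Gamma_2}.
\end{equation}
The maximum lies at $\sqrt{\Gamma_1\Gamma_2}=t_\perp$ for every band structure of this class, and so measures the bare hopping.

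For any energy dependence, we can apply the inequality of arithmetic and geometric means to the two terms of (\ref{sigma}) containing $\Gamma_1$, and to the two containing $\Gamma_2$. This gives, to the same accuracy,
\begin{equation}
\rho_c\le\frac{\hbar}{8e^2d\,t_\perp^3\sqrt{W_1W_2}} .
\end{equation}
The bound is attained at $\Gamma_1=t_\perp\sqrt{W_1/W_2}$ and $\Gamma_2=t_\perp\sqrt{W_2/W_1}$.

The bands of Ref.~\cite{WAC} are $\xi_2=\hbar^2k_y^2/2m-\mu$ and $\xi_1=\xi_2+\Delta+\hbar^2k_x^2/2m$. The $k_x$ integral converges, and with $N(0)=m/2\pi\hbar^2$,
\begin{equation}
W_1=\frac{N(0)(\mu+\Delta)}{2(\mu\Delta)^{3/2}},\qquad
W_2=\frac{N(0)}{2\mu^{1/2}\Delta^{3/2}} .
\end{equation}
Replacing the band splitting by $\Delta$, as was done there, puts $2N(0)/\Delta^2$ in place of $W_1+W_2$ in the Drude term. This is too large by about $2\sqrt{\mu/\Delta}$, a factor of ten for $\mu=500$~meV and $\Delta=20$~meV. It also makes the position of the maximum depend spuriously on $\mu$.

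\section{Thermal conductivity}

Let the rates share one energy dependence, $\Gamma_l=\lambda_l({\bf k})\gamma(x,T)$, with $\gamma$ even in $x$. Then (\ref{law}) takes the form
\begin{equation}
\Phi=\frac{B_-}{\gamma}+B_+\gamma ,
\label{form}
\end{equation}
where $B_\pm$ are independent of $x$ and $T$. We shall find the same form for a general cell in Sec.~VI, and everything in this section applies there too.

Since (\ref{form}) is even, ${\cal L}_{01}$ vanishes at leading order. Let $L=K_c/\sigma_cT$ and $L_0=\pi^2/3e^2$, and let $\varphi=B_+\overline\gamma/\overline\Phi$ be the interband fraction of $\sigma_c$. Then
\begin{equation}
\frac L{L_0}=(1-\varphi)\ell_-+\varphi\ell_+,\qquad
\ell_\pm=\frac{3}{\pi^2T^2}\frac{\overline{x^2\gamma^{\pm1}}}{\overline{\gamma^{\pm1}}} .
\label{mix}
\end{equation}
If $\gamma$ does not depend on $x$, then $\ell_\pm=1$ and we recover the Wiedemann-Franz law of Ref.~\cite{WAC}. If $\gamma$ increases with $|x|$, Chebyshev's integral inequality gives $\ell_-<1<\ell_+$. The Lorenz ratio is then reduced where the Drude term dominates and enhanced where the interband term does.

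For scattering by bosons, $\gamma=\int d\Omega\,I(\Omega)[n_B(\Omega)+f(x+\Omega)]$, where $n_B$ is the Bose function and $I$ is odd and non-negative for $\Omega>0$. We use
\begin{equation}
-f'(x)[n_B(\Omega)+f(x+\Omega)]=-n_B'(\Omega)[f(x)-f(x+\Omega)] .
\end{equation}
The zeroth and second moments in $x$ of the last bracket are $\Omega$ and $\Omega(\pi^2T^2+\Omega^2)/3$. Therefore
\begin{equation}
\ell_+=1+\frac1{\pi^2T^2}\,
\frac{\int d\Omega\,\Omega^3I(\Omega)n_B'(\Omega)}{\int d\Omega\,\Omega I(\Omega)n_B'(\Omega)} .
\end{equation}
In the interband regime, the Wiedemann-Franz law thus holds only if the energy transfer is small compared with $T$.

Now let $\gamma$ be $T^\alpha$ times a function of $\hat x=x/T$. The numbers $\ell_\pm$ are then constants, and the two parts of $\sigma_c$ vary as $T^{\mp\alpha}$. If they are equal at $T_m$,
\begin{equation}
\rho_c(T)=\frac{\rho_c^{\rm max}}{\cosh[\alpha\ln(T/T_m)]} .
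\label{sech}
\end{equation}
The slope of this limiting curve is $d\ln\rho_c/d\ln T=\alpha(1-2\varphi)$. Eliminating $\varphi$ from (\ref{mix}), we obtain
\begin{equation}
\frac L{L_0}=\frac{\ell_++\ell_-}{2}-\frac{\ell_+-\ell_-}{2\alpha}\,\frac{d\ln\rho_c}{d\ln T}.
\label{lorenz}
\end{equation}
The hopping, the bands, and the strength and anisotropy of the scattering have all dropped out.

For a marginal Fermi liquid \cite{Varma}, $\alpha=1$ and $\gamma\propto Tc(\hat x)$ with $c=(\hat x/2)\coth(\hat x/2)$. The averages are
\begin{equation}
\overline c=\frac{\pi^2}8,\qquad \overline{\hat x^2c}=\frac{\pi^4}{16},\qquad
\overline{c^{-1}}=\frac{7\zeta(3)}{\pi^2},\qquad \overline{\hat x^2c^{-1}}=2 .
\end{equation}
Hence $\ell_+=3/2$, $\ell_-=6/7\zeta(3)$, and
\begin{equation}
L/L_0=1.107-0.393\,d\ln\rho_c/d\ln T .
\end{equation}
For a Fermi liquid, $\alpha=2$ and $\gamma\propto T^2c(\hat x)$ with $c=1+\hat x^2/\pi^2$. From $\overline{\hat x^2}=\pi^2/3$, $\overline{\hat x^4}=7\pi^4/15$ and $\overline{c^{-1}}=\pi^2/12$, we get $\ell_+=9/5$, $\ell_-=36/\pi^2-3$, and
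\begin{equation}
L/L_0=1.224-0.288\,d\ln\rho_c/d\ln T .
\end{equation}

The end points of these lines are known from other problems. The values $\ell_-$ occur in single-band transport \cite{MV,Herring}, and $9/5$ and $3/2$ occur in tunneling through quantum dots \cite{KKP,Kondo}. What is new is that one bulk material passes from $\ell_-$ to $\ell_+$, along a path fixed by its own resistivity.

\section{Plane-Plane and Plane-Chain Bilayers}

For constant $\Gamma_1$ and $\Gamma_2$ and the infinite bands of Ref.~\cite{WAC}, the full frequency dependence can be found.

\subsection{Conductivity}

By mirror symmetry, a uniform field causes no first-order change in any $\Sigma_l$. The bubble is therefore exact:
\begin{equation}
\sigma_c(\omega)=\frac{e^2d}{2\pi\hbar}\int dx\,\frac{f(x)-f(x+\hbar\omega)}{\hbar\omega}
\int_{\bf k}\left\langle{\rm Tr}\,A(x)vA(x+\hbar\omega)v\right\rangle .
\end{equation}
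Write $\xi_{1,2}=\xi\pm\delta/2$ and $G^{-1}=x-\xi-H$, where $H$ includes $-i\hat\Gamma$. We integrate over all $\xi$ at fixed $\delta$. Products of two retarded or two advanced functions give zero. What remains is expressed through
\begin{equation}
X=\int\frac{d\xi}{2\pi}\,G(x+\hbar\omega)\hat\sigma G^\dagger(x)
=\int_0^\infty dy\,e^{i\hbar\omega y}e^{-iHy}\hat\sigma e^{iH^\dagger y},
\label{X}
\end{equation}
which satisfies $\hbar\omega X-HX+XH^\dagger=i\hat\sigma$.

Put $X_{12}=u+iu'$, $X_{21}=u-iu'$, $\beta_i=2\Gamma_i-i\hbar\omega$ and $\beta=(\beta_1+\beta_2)/2$. The four equations are
\begin{equation}
\beta_1X_{11}=-\beta_2X_{22}=-2\tau u',\qquad
\beta u-\delta u'=1,\qquad
\beta u'+\delta u=\tau(X_{11}-X_{22}).
\end{equation}
Solving them gives
\begin{equation}
\int d\xi\,{\rm Tr}\,A(x)\hat\sigma A(x+\hbar\omega)\hat\sigma=8\pi\,{\rm Re}\,u,\qquad
u=\frac1\beta\,\frac{R^2}{R^2+\delta^2},\qquad
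R^2=\beta^2\left(1+\frac{4\tau^2}{\beta_1\beta_2}\right).
\label{u}
\end{equation}

For two planes, $\delta=\Delta$ and $\int_{\bf k}=N(0)\int d\xi$. The average over $\theta$ is of the type (\ref{avg}), and
\begin{equation}
\sigma_c(\omega)=\frac{2e^2t_\perp^2N(0)d}{\hbar}\,{\rm Re}\,\frac1\beta
\left[1-\frac{2\Delta^2}{(\Delta^2+\beta^2)(1+S)}\right],\qquad
S^2=1+\frac{16t_\perp^2\beta^2}{\beta_1\beta_2(\Delta^2+\beta^2)},
\label{pp}
\end{equation}
with ${\rm Re}\,S>0$.

For a plane and a chain at large $\mu$, we have $\delta=\Delta+\hbar^2k_x^2/2m$, and the two branches of $k_y$ give $\int dk_y=\sqrt{2m/\hbar^2\mu}\int d\xi$. Resolving $u$ into partial fractions in $\delta$ and integrating over $k_x$, we get
\begin{equation}
\sigma_c(\omega)=\frac{4e^2t_\perp^2N(0)d}{\hbar\sqrt\mu}\,{\rm Re}
\left\langle\frac{R\sin^2\theta}{2i\beta}
\left[\frac1{\sqrt{\Delta-iR}}-\frac1{\sqrt{\Delta+iR}}\right]\right\rangle .
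\end{equation}
Each of these two formulas contains the Drude peak and the pseudogap to all orders in $t_\perp/\Delta$. Each reduces to (\ref{sigma}) at $\omega=0$ when $\epsilon$ is small.

\subsection{Frequency Sum Rule}

By (\ref{X}), $u$ is the one-sided Fourier transform of a real decaying function equal to one at $y=0$. Hence $\int_0^\infty d\omega\,{\rm Re}\,u=\pi/2\hbar$, and for two planes
\begin{equation}
\int_0^\infty d\omega\,\sigma_c(\omega)=\frac{\pi e^2t_\perp^2N(0)d}{\hbar^2}
\end{equation}
for all $t_\perp$, $\Delta$ and $\Gamma_i$. The further factor $1+(2t_\perp/\Delta)^2$ in Ref.~\cite{WAC} is absent, because the Drude peak takes its weight from the interband transitions.

\subsection{DC Resistivity}

For two planes with $\Gamma_1=\Gamma_2=\Gamma$, put $Y=\Delta^2/(\Delta^2+4\Gamma^2)$, so that $S^2=1+16t_\perp^2Y/\Delta^2$. Differentiating (\ref{pp}) at $\omega=0$ shows that $d\rho_c/d\Gamma<0$ exactly when
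\begin{equation}
2(1+S)Y^2-2(1+2S)Y+S(1+S)<0 .
\end{equation}
For $S>1$, real roots in $Y$ lie in $(0,1)$. Inserting the smaller root in $(S^2-1)/Y$, we see that an upturn exists if and only if
\begin{equation}
\frac{16t_\perp^2}{\Delta^2}<\max_{S>1}\left(1-\frac1S\right)\left(1+2S+\sqrt{1+2S-2S^3}\right)\simeq0.558 .
\end{equation}
The maximum is taken where the root is real, and is reached near $S=1.186$. The threshold is $t_\perp\simeq0.187\Delta$.

Equation (\ref{u}) also settles the case, excluded in Sec.~III, of general Fermi surfaces that cross transversally. Let $t_\perp$ and the ${\bf k}$-independent rates tend to zero at fixed ratios. Near a crossing, $\eta_1$ and $\eta_2$ serve as coordinates. The integrand of (\ref{two}) is positive, integrable, and unchanged when all energies are rescaled together. The Jacobian can therefore be evaluated at the crossing, by dominated convergence. The rest of the zone is smaller by a factor $\epsilon$, as (\ref{law}) shows. Since $\int d\delta\,u=\pi R/\beta$ at $\omega=0$,
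\begin{equation}
\Phi\simeq4\pi^2t_\perp^2\left\langle\sin^2\theta\sqrt{1+\frac{\tau^2}{\Gamma_1\Gamma_2}}\right\rangle
\int_{\bf k}\delta(\eta_1)\delta(\eta_2).
\end{equation}
This decreases as either rate grows. A crossing thus removes the maximum at leading order.

\section{Case of Many Layers per Cell}

When the layers are not mirror planes, $r$ does not vanish and the vertex correction must be dealt with. We divide the cell into $n\ge2$ slabs. The hoppings inside a slab are fixed and nonzero. The top layer of slab $a$ is joined to the bottom layer of slab $a+1$ by a weak link $t_a$ of order $t_\perp$. In YBCO, $n=2$ and the slabs are the CuO$_2$ bilayer and the chain layer.

The isolated slabs have subbands $\eta_\nu({\bf k})$ with real eigenvectors $c_{\nu l}({\bf k})$, and Green's function $G^0$ in the absence of damping. We make three assumptions:
\begin{itemize}
\item The Fermi surfaces of the subbands are disjoint and contain no Van Hove point.
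\item Every layer has weight on at least one Fermi surface of its slab.
\item The scattering is due to impurities and bosons coupled locally within each layer, and $\Gamma_l=\lambda_l\gamma(x)$ with fixed $\lambda_l>0$.
\end{itemize}
The distribution $\psi_l$ is then independent of ${\bf k}$, and from now on ${\cal T}$ and $w$ include the integral over ${\bf k}$.

For each link and each subband, define
\begin{equation}
g_a=4\pi t_a^2\sum_{i,\nu}\int_{\bf k}\delta(\eta_\nu)\,c_{\nu i}^2\sum_l\Gamma_l(G^0_{i'l})^2,\qquad
g'_\nu=2\pi\int_{\bf k}\delta(\eta_\nu)\frac{t_\nu^2}{\Gamma_\nu} .
\end{equation}
In $g_a$, the layer $i$ runs over the two ends of the link, $i'$ is the other end, and $\nu$ runs over the subbands of the slab containing $i$. In $g'_\nu$, we have $\Gamma_\nu=\sum_lc_{\nu l}^2\Gamma_l$, and the effective hopping from one cell to the next is
\begin{equation}
t_\nu=c_{\nu,{\rm top}}\,c_{\nu,{\rm bottom}}\prod_at_a\prod_{\rm other\ slabs}G^0_{\rm bottom,top}.
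\end{equation}
None of these factors vanishes, because each slab is a tridiagonal matrix with nonzero hoppings. The size of $t_\nu$ is $t_*=\Delta\vartheta^n$, where $\vartheta=t_\perp/\Delta$.

We shall show that, with all vertex corrections included,
\begin{equation}
{\cal L}_{pq}=\overline{x^{p+q}\Phi_*},\qquad
\Phi_*=\left(\sum_a\frac1{g_a}\right)^{-1}+\sum_\nu g'_\nu .
\label{general}
\end{equation}
The error is $O(\epsilon')$ relative to $T^{p+q}\overline{\Phi_*}$, where $\epsilon'=\epsilon\ln\epsilon^{-1}+t_*/\gamma$ is assumed small. Since $g_a\propto\gamma$ and $g'_\nu\propto1/\gamma$, this has the form (\ref{form}). The links add in series, and the coherent channels are in parallel with them.

\subsection{Transmission Between Layers}

Consider a strip around the Fermi surface of subband $\nu$. Let $\Pi$ project on this subband in every cell, and let $G_Q$ be the inverse of $G^{-1}$ restricted to all other states. Block inversion gives
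\begin{equation}
G=G_Q+U\tilde GU^T,\qquad U=\Pi-G_QG^{-1}\Pi,\qquad \tilde G^{-1}=\Pi G^{-1}U .
\end{equation}
The other states lie at energies of order $\Delta$, so $G_Q$ has a convergent expansion in $\vartheta$ and $\gamma/\Delta$. An element of $U$ or of $\Delta G_Q$ spanning $P$ links is $O(\vartheta^P)$. Factors of the form ${\rm const}^P$ are harmless for small $\epsilon'$ and are not shown.

The diagonal element of $\tilde G^{-1}$ is $\tilde z=-\eta_\nu+O(\epsilon^2\Delta)+i\Gamma_\nu[1+O(\epsilon)]$, where the first correction is real. Its element between adjacent cells is $\pm t_\nu[1+O(\epsilon)]$, and that across $j$ cells is $O(\Delta\vartheta^{jn})$. Because $|\tilde z|\gg t_*$, we can expand $\tilde G$ in these off-diagonal elements. For two layers $P$ links apart this gives
\begin{equation}
|G_{ll'}|\lesssim\frac1{|\tilde z|}\sum_{j\ge0}\left(\frac{t_*}{|\tilde z|}\right)^j\vartheta^{|P-jn|} ,
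\label{Gbound}
\end{equation}
where $j$ is the number of cells spanned by $\tilde G$.

We integrate across the strips as in Sec.~III. Outside them, the contribution is smaller by a factor $\epsilon$. Let $w$, $g\sim w\vartheta^2$ and $g'\sim w(t_*/\gamma)^2$ denote the sizes of $w_l$, $g_a$ and $g'_\nu$. There are four cases.

(i) For $P=0$, the leading amplitude is $c_{\nu l}c_{\nu l'}/\tilde z$. Hence ${\cal T}_{ll'}=4\pi\Gamma_l\Gamma_{l'}\sum_\nu\int_{\bf k}\delta(\eta_\nu)c_{\nu l}^2c_{\nu l'}^2/\Gamma_\nu+O(\epsilon'w)$. In particular $M_{ll}$ is bounded below. Also, each layer is joined to the end layers of its slab by a transmission of order $w$.

(ii) For $P=1$, the leading amplitude has one layer in the resonant slab and equals $\pm c_{\nu l}c_{\nu i}t_aG^0_{i'l'}/\tilde z$. Summed over both slabs, ${\cal T}$ is $g_a[1+O(\epsilon')]$.

(iii) For $P=n$, the leading amplitude has both layers in resonant slabs and equals $\pm c_{\nu l}c_{\nu l'}t_\nu/\tilde z^2$. Using $\int d\eta\,(\eta^2+\Gamma^2)^{-2}=\pi/2\Gamma^3$, the sum of ${\cal T}$ over a slab and its next copy is $\sum_\nu g'_\nu[1+O(\epsilon')]$, with $\nu$ running over that slab.

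(iv) For other $P$, (\ref{Gbound}) gives ${\cal T}=O(\epsilon'^2g')$ if $P$ is a multiple of $n$, and ${\cal T}=O(\epsilon'^2g)$ if it is not. These bounds decay geometrically with $P$.

In (i)--(iii), each neglected amplitude carries an extra factor $\epsilon$, $t_*/|\tilde z|$ or $|\tilde z|/\Delta$, which accounts for the stated errors.

We now use the freedom in $Z_l$, much as orbital positions are optimized in the minimal quantum metric of Ref.~\cite{Huhtinen}. Take $Z$ constant within each slab, with a jump $g_a^{-1}/\sum_bg_b^{-1}$ across link $a$. The jumps do not depend on $x$. Inserting (ii)--(iv) in (\ref{L}) gives $\Phi=\Phi_*[1+O(\epsilon')]$. It remains to bound the vertex correction for this choice.

\subsection{Vertex Corrections}

We first show that $\|{\cal C}\|\le1$ in the norm of the scalar product defined below (\ref{L}). In one layer, let $Q(x,x')\ge0$ be the equilibrium rate of transitions between two energies. It is symmetric by detailed balance, and we normalize it by $\int dx'Q=-f'w_l$. Write the boson distribution as $n_B-n_B'\,b(\Omega)$, with $b$ odd.

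The quantity $F_l/(1-F_l)$ is the ratio of the rates of scattering in and out. Linearizing it gives
\begin{equation}
({\cal C}\phi)(x)=\frac{\int dx'\,Q(x,x')[\phi(x')+b(x-x')]}{\int dx'\,Q(x,x')} .
\end{equation}
The bosons absorb no net energy. This holds either at each frequency, or in total if they share one temperature, in which case $b\propto\Omega$. In both cases the condition says that $b$ minimizes the integral in
\begin{equation}
(\phi,(1-{\cal C})\phi)=\min_b\frac12\iint dx\,dx'\,Q(x,x')[\phi(x)-\phi(x')-b(x-x')]^2 .
\end{equation}
As $b$ is an orthogonal projection of $\phi(x)-\phi(x')$, the operator ${\cal C}$ is self-adjoint. The right side is non-negative, and the choice $b=0$ shows that it is at most $2\|\phi\|^2$. Hence $\|{\cal C}\|\le1$.

On periodic functions, $M$ is at each energy a self-adjoint stochastic matrix. Its eigenvalue 1 belongs to the constants, and $r$ is orthogonal to these because $\sum_lw_lr_l=0$. Define
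\begin{equation}
E^2=(\chi,(1-M^2)\chi),\qquad
E_q^2=(rx^q,(1-M^2)^{-1}rx^q)\ge\|rx^q\|^2 .
\end{equation}
Equation (\ref{chi}) implies $\|\chi\|^2\le\|M\chi-rx^q\|^2$. Expanding and using the Schwarz inequality, we get $E^2\le2EE_q+E_q^2$. Thus $E\le(1+\sqrt2)E_q$, and
\begin{equation}
|(rx^p,\chi)|\le E_pE\le(1+\sqrt2)E_pE_q .
\label{vertex}
\end{equation}
The inelastic kernel no longer appears in this bound.

Since $1+M\ge2\min_lM_{ll}$, case (i) lets us replace $(1-M^2)^{-1}$ in $E_q^2$ by a constant times $(1-M)^{-1}$. At each energy, $\sum_lw_lr_l[(1-M)^{-1}r]_l$ is the power dissipated in a periodic network of conductances ${\cal T}_{ll'}$ fed by currents $w_lr_l$. By Thomson's principle, any flow with these sources gives an upper bound on this power. We build such a flow in two steps.

First, each source is $O(g+g')$. We carry it to an end layer of its own slab through a conductance of order $w$. The cost is $O((g+g')^2/w)=O(\epsilon'^2\Phi_*)$.

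Second, consider the total source of a slab. Terms with $P$ a multiple of $n$ cancel exactly, by periodicity and the symmetry of ${\cal T}$. The two terms with $P=1$ cancel up to $O(\epsilon'g)$, by the choice of the jumps. The remaining terms are $O(\epsilon'^2g)$. Carrying these totals across the links, whose conductances are of order $g$, costs $O(\epsilon'^2g)$.

Therefore $E_q^2=O(\epsilon'^2\,\overline{x^{2q}\Phi_*})$. By (\ref{vertex}), the vertex correction is of relative order $\epsilon'^2$, and (\ref{general}) is established.

\subsection{DC Resistivity}

The two terms of (\ref{general}) are equal at $\gamma\sim t_\perp(t_\perp/\Delta)^{n-2}$. At that point $t_*/\gamma\sim t_\perp/\Delta$, so the maximum lies inside the range of validity. The semiconducting regime spans a factor of order $(\Delta/t_\perp)^{n-1}$ in $\gamma$. Equations (\ref{sech}) and (\ref{lorenz}) hold for every such cell.

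For YBCO, let $t_b$ be the hopping inside the bilayer and $t_\perp$ the hopping between plane and chain. The bilayer subbands are $\eta_\pm=\eta_1\pm t_b$, with $c_{\nu l}^2=1/2$. Equation (\ref{general}) becomes
\begin{equation}
\Phi_*=2\pi t_\perp^2\int_{\bf k}\left\{\sum_\pm\left[
\frac{\delta(\eta_\pm)}{2\eta_2^2}\left(\Gamma_2+\frac{t_\perp^2}{2\Gamma_1}\right)
+\frac{\delta(\eta_2)}{2\eta_\pm^2}\Gamma_1\right]
+\frac{\delta(\eta_2)\,t_b^2}{\eta_+^2\eta_-^2}\,\frac{t_\perp^2}{\Gamma_2}\right\}.
\end{equation}

The bubble evaluated with the two planes at their true separation $d_b$ would contain the additional term $\pi\Gamma_1(d_b/d)^2\sum_\pm\int_{\bf k}\delta(\eta_\pm)$, by case (i). That term survives at $t_\perp=0$, and it exceeds the true interband conductivity by a factor of order $(\Delta/t_\perp)^2$. The vertex corrections cancel it.

\section{Conclusions}

We have solved the bilayer model of Ref.~\cite{WAC} exactly, and have extended its two-term conductivity to general bands, inelastic scattering and any number of layers in a conserving theory. When the Fermi surfaces are disjoint and the rates share a scale-invariant energy dependence, the resistivity follows the curve (\ref{sech}) and the Lorenz ratio follows the line (\ref{lorenz}).

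The theory leaves out interlayer interactions, localization corrections and heat carried by phonons. The universal curves also require that $t_\perp$, $\Gamma$ and $T$ be small compared with $\Delta$, and that residual elastic scattering be negligible. We do not claim that this mechanism accounts for the pseudogap of any particular compound, but it can now be tested without fitting a band structure. If it causes the upturn in a marginal Fermi liquid, the electronic Lorenz ratio along $c$ must be $1.11L_0$ at the resistivity maximum and must approach $\frac32L_0$ where $\rho_c\propto1/T$.

\end{document}
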